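\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\calB}{\mathcal B}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calR}{\mathcal R}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Brun}{\operatorname{Brun}}
\newcommand{\Wbar}{\overline W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Fixed Sets of Braids and Homotopy Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu proved that $\pi_n(S^3)$ is the fixed set of the pure braid group acting on a group given by generators and relations. We extend his theorem to all spheres. For our models of $S^k$, $k\geq3$, we determine which subgroups of the pure braid group can take its place, and for $n\geq5$ we show that one explicit braid is enough. We also obtain a fixed set description for every connected finite complex, and one by a polycyclic group when the complex is simply connected.
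\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the description of homotopy groups as fixed sets of braids. We start from the example found by Wu.

Write $F_m$ for the free group on $x_1,\dots,x_m$ and $\Gamma_m$ for its quotient by the relation $x_1\cdots x_m=1$. The braid group $B_m$ acts on both by Artin's formulas
\begin{equation}\label{artin}
\sigma_j(x_j)=x_{j+1},\qquad \sigma_j(x_{j+1})=x_{j+1}^{-1}x_jx_{j+1},
\end{equation}
with the other letters fixed. Let $K_m\leq B_m$ be the pure braid group. Wu's group $G(n)$ is the quotient of $\Gamma_n$ by all words of $F_n$ that collapse to $1$ whenever one of the letters is set equal to $1$.

\begin{thm}[\cite{Wu1,Wu2}]\label{wu}
Let $n\geq4$. The center of $G(n)$ is $\pi_n(S^2)\cong\pi_n(S^3)$, and it is the fixed set of $K_n$. The fixed set of $B_n$ consists of the central elements $x$ with $2x=0$.
\end{thm}

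This settled a question of F.~Cohen, and the subject has since grown in two directions. For $S^2$, the homotopy groups were related to Brunnian braids in \cite{BCWW}. Li and Wu \cite{LW} found them in the center of a quotient of $K_n$, and as the mirror symmetric elements of a quotient of $B_n$. For other spaces, Mikhailov and Wu \cite{MW1} described the homotopy groups of all spheres and Moore spaces as centers of finitely generated groups, by a method that extends to finite complexes. In \cite{MW2} they asked for which spaces this can be done with finitely presented groups, and treated $\Sigma K(A,1)$ for finite abelian $A$. We know of no version of the fixed set statement for the spheres $S^k$ with $k\geq4$, or for a single braid.

Fix $k\geq2$. Let $Y_m$ be the set of sequences $a=(a_1,\dots,a_m)$ in $\{1,\dots,k-1\}$ in which every value occurs. Take the free group on letters $x_i(a)$, where $1\leq i\leq m$ and $a\in Y_m$. The homomorphism $d_j$ that forgets the index $j$ sends $x_i(a)$ to
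$$
x_i(a')\ \text{ if } i<j,\qquad 1\ \text{ if } i=j,\qquad x_{i-1}(a')\ \text{ if } i>j.
$$
Here $a'$ is $a$ with its $j$-th entry omitted, and $x_i(a')=1$ if $a'\notin Y_{m-1}$. We define $G(n,k)$ by the generators $x_i(a)$, for $1\leq i\leq n$ and $a\in Y_n$, and the following relators:
\begin{enumerate}
\item[$(\calR_1)$] the products $x_1(a)\cdots x_n(a)$;
\item[$(\calR_2)$] the words $w$ such that $d_jw=1$ for $1\leq j\leq n$.
\end{enumerate}
The braid $\sigma_j$ acts by applying \eqref{artin} to the subscripts and exchanging $a_j$ with $a_{j+1}$. For $k=2$ there is only one sequence $a$, so $G(n,2)=G(n)$.

Let $\partial_i\colon K_n\to K_{n-1}$ delete the $i$-th strand. We call a subgroup $H\leq B_n$ {\it ample} if, for every $i$, the only element of the free group $\Gamma_{n-1}$ fixed by $\partial_i(H\cap K_n)$ is $1$. A braid is {\it even} if its permutation is even.

\begin{thm}\label{main}
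Let $n\geq4$, $k\geq2$ and $H\leq B_n$.
\begin{enumerate}
\item[1)] The center of $G(n,k)$ is $\pi_n(S^k)$.
\item[2)] Suppose that $H$ is ample. Its fixed set in $G(n,k)$ is $\pi_n(S^k)$ if every braid in $H$ is even, and is $\{x\in\pi_n(S^k)\mid 2x=0\}$ otherwise.
\item[3)] Suppose that $H$ is not ample and that $3\leq k\leq n$. Then the fixed set of $H\cap K_n$ contains a free group of infinite rank.
\end{enumerate}
Thus, for $3\leq k\leq n$, a subgroup of $K_n$ has fixed set $\pi_n(S^k)$ if and only if it is ample.
\end{thm}

Ample subgroups can be very small. Let $\Delta^2$ denote the full twist and let $\Brun_n=\bigcap_i\Ker\partial_i$ be the group of Brunnian braids.

\begin{thm}\label{small}
Let $n\geq4$.
\begin{enumerate}
\item[1)] A normal subgroup of $B_n$ is ample unless it lies in $\la\Delta^2\ra\Brun_n$, in which case it acts trivially on every $G(n,k)$. A subgroup of finite index in an ample subgroup is ample.
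\item[2)] If $n\geq5$, then $\alpha_n=\sigma_1^{-1}\sigma_2\sigma_3\cdots\sigma_{n-1}$ generates an ample subgroup. So, for every $k\geq2$, the fixed set of the single braid $\alpha_n^2$ in $G(n,k)$ is $\pi_n(S^k)$.
\item[3)] The least number of crossings of a braid whose fixed set in $G(n)$ is the center $\pi_n(S^3)$ equals $n-1$ if $n$ is odd or $2\pi_n(S^3)=0$, and equals $n$ otherwise.
\end{enumerate}
\end{thm}

Theorem~\ref{wu} is the case $k=2$, $H=K_n$ or $B_n$. Our last theorem removes the restriction to spheres. Its content lies in the constructions of Section~\ref{complexes}, which use only the list of simplices of the complex.

\begin{thm}\label{finite}
Let $X$ be a connected finite simplicial complex and let $n\geq4$.
\begin{enumerate}
\item[1)] There is an explicit finitely generated group $G(n;X)$ with a $B_n$-action in which the fixed set of every ample subgroup $H$ is $\pi_n(X)$ if every braid in $H$ is even, and is $\{x\in\pi_n(X)\mid2x=0\}$ otherwise.
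\item[2)] If $X$ is simply connected, there is an explicit polycyclic, hence finitely presented, group $P(n;X)$ with a $B_n$-action such that the center and the fixed set of $K_n$ are both $\pi_n(X)$. The fixed set of $B_n$ is $\{x\in\pi_n(X)\mid2x=0\}$.
\end{enumerate}
\end{thm}

Part 2) answers the question of \cite{MW2} for all simply connected finite complexes and $n\geq4$. As in that paper, finite presentability is deduced from polycyclicity and no finite list of relators is written down.

Two limitations should be mentioned. First, Theorem~\ref{main}(3) does not cover $k=2$. For $k=2$ and $n\geq5$, Proposition~\ref{families} gives a necessary and sufficient condition on an arbitrary subgroup of $B_n$. It involves only free groups, but it is less explicit than ampleness. Second, the actions in Theorem~\ref{finite} are twisted by cocycles. We obtain Artin's action itself only for double suspensions.

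Section~\ref{models} constructs a braided model for $\Omega S^k$ and proves Theorem~\ref{main}. The passage from fixed elements to their faces, used throughout, is the method of \cite{Wu2}. Section~\ref{ample} proves Theorem~\ref{small} with the help of mapping class groups, and Section~\ref{complexes} proves Theorem~\ref{finite}.

\section{Braid Group Actions on a Model for $\Omega S^k$}\label{models}

\subsection{Braided simplicial groups}
We shift the usual numbering by one, so that faces correspond to strands. For a simplicial group $G$, the symbol $G_m$ denotes the group of $(m-1)$-simplices, with faces $d_1,\dots,d_m$ and degeneracies $s_1,\dots,s_m$. Put
$$
\calZ_m=\bigcap_{i=1}^m\Ker d_i\leq G_m,\qquad
\calB_m=d_1\Big(\bigcap_{i=2}^{m+1}\Ker d_i\Big)\leq G_m.
$$
These are the normal subgroups of cycles and boundaries. If $\Wbar G$ is the classifying space, Moore's theorem reads $\pi_m(\Wbar G)=\calZ_m/\calB_m$. For this and other standard facts on simplicial groups see \cite{Curtis2}.

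Braids are composed from right to left, and $\bar\beta$ is the permutation of $\beta$. For any $\beta\in B_m$, we obtain $\partial_i\beta\in B_{m-1}$ by deleting the strand that runs from $i$ to $\bar\beta(i)$. Thus $\partial_i(\beta\gamma)=\partial_{\bar\gamma(i)}\beta\cdot\partial_i\gamma$.

\begin{dfn}{\rm
A simplicial group $G$ is {\it braided} if $B_m$ acts on $G_m$ by automorphisms for each $m$, and
\begin{equation}\label{face}
d_{\bar\beta(i)}\circ\beta=(\partial_i\beta)\circ d_i
\end{equation}
for all $\beta\in B_m$ and all $i$.}
\end{dfn}

It is enough to check \eqref{face} for the $\sigma_j$, where it becomes the face identities of \cite{Wu2}. We do not impose the degeneracy identities of that paper; compare also the crossed simplicial groups of \cite{FL}. Parts 1)--3) of the next lemma are essentially in \cite{Wu1,Wu2}.

\begin{lem}\label{basic}
Let $G$ be braided and let $m\geq2$.
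\begin{enumerate}
\item[1)] $\calB_m=d_i(\bigcap_{j\neq i}\Ker d_j)$ for $1\leq i\leq m+1$. Both $\calZ_m$ and $\calB_m$ are invariant under $B_m$.
\item[2)] Each $\sigma_j$ acts on $\calZ_m/\calB_m$ as $-1$.
\item[3)] If $\Wbar G$ is simply connected, then $\calZ_m/\calB_m$ is central in $G_m/\calB_m$.
\item[4)] $\Brun_m$ acts trivially on $G_m/\calB_m$.
\end{enumerate}
\end{lem}

\begin{proof}
1) By \eqref{face}, $\beta$ carries $\Ker d_i$ onto $\Ker d_{\bar\beta(i)}$, so $\calZ_m$ is invariant. The formula for $\calB_m$ follows from $d_{i+1}\sigma_i=d_i$, and its invariance from $\sigma_jd_1=d_1\sigma_{j+1}$.

2) For $z\in\calZ_m$ let $y=\sigma_{j+1}(s_jz)\,(s_{j+1}z)^{-1}\,s_jz$. The faces $d_j,d_{j+1},d_{j+2}$ of its three factors are $(\sigma_jz,1,z)$, $(1,z^{-1},z^{-1})$ and $(z,z,1)$, and their other faces are trivial. So the only possibly nontrivial face of $y$ is $\sigma_j(z)z$, which lies in $\calB_m$ by 1).

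3) For $g\in\Ker d_1\leq G_m$, the element $\tilde g=s_1g\,(s_2g)^{-1}$ has $d_1\tilde g=g$ and $d_2\tilde g=1$. If $z\in\calZ_m$, then $[s_1z,\tilde g]$ has first face $[z,g]$ and all other faces trivial. Hence $[\calZ_m,\Ker d_1]\leq\calB_m$, and by 1) the same holds for every $\Ker d_i$.

It remains to see that these kernels generate $G_m$. For $m=2$ this says that $G_1/d_1(\Ker d_2)=\pi_1(\Wbar G)$ is trivial. The map $d_1\colon G_{m+1}\to G_m$ sends $\Ker d_{i+1}$ onto $\Ker d_i$, as one sees from the lift $\tilde g$ for $i=1$ and the lift $s_1g$ for $i\geq2$. The claim follows by induction.

4) Add a straight strand to the left of $\beta\in\Brun_m$, obtaining $\tilde\beta$. Then $\partial_1\tilde\beta=\beta$, and $\partial_i\tilde\beta=1$ for $i\geq2$. For $g\in G_m$, the element $\tilde\beta(s_1g)(s_1g)^{-1}$ therefore has first face $\beta(g)g^{-1}$ and all other faces trivial.
\end{proof}

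\begin{thm}\label{criterion}
Let $G$ be braided, $n\geq2$ and $H\leq B_n$. Suppose that for each $i$ the group $\partial_i(H\cap K_n)$ fixes only $1$ in $G_{n-1}$. Then the fixed set of $H$ in $G_n/\calB_n$ is $\pi_n(\Wbar G)$ if every braid in $H$ is even, and is $\{x\in\pi_n(\Wbar G)\mid2x=0\}$ otherwise.
\end{thm}

\begin{proof}
Let $g$ be fixed modulo $\calB_n$. For $h\in H\cap K_n$ we have $(\partial_ih)(d_ig)=d_i(hg)=d_ig$. So $d_ig=1$ for all $i$, that is, $g\in\calZ_n$. Now apply Lemma~\ref{basic}(2).
\end{proof}

\subsection{The model}
The groups $F_m$ form a simplicial group $F$. The face $d_i$ kills $x_i$, the degeneracy $s_i$ replaces $x_i$ by $x_ix_{i+1}$, and the remaining letters are renumbered in order. The groups $\Gamma_m$ form a quotient $\Gamma$ of $F$. In the generators $x_1\cdots x_j$, these are Milnor's constructions on the simplicial interval and the simplicial circle. So $\Wbar F$ is contractible and $\Wbar\Gamma\simeq S^2$. Both are braided by \eqref{artin}.

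For a simplicial complex $A$, let $\hat A$ be the simplicial set of all sequences of vertices that span a simplex, in any order and with repetitions allowed. Faces omit an entry and degeneracies repeat one. After ordering the vertices, the weakly increasing sequences give an inclusion $A\to|\hat A|$. This is a homotopy equivalence: both sides are contractible when $A$ is a simplex, and the general case follows by gluing. Taking the simplex with vertices $1,\dots,k-1$ modulo its boundary, we see that the sets $Y_m\cup\{*\}$ form a pointed simplicial set $Y\simeq S^{k-2}$.

For a simplicial group $G$, let $(Y\otimes G)_m$ be the free product of copies $G_m(a)$ of $G_m$ indexed by $a\in Y_m$. The simplicial operators act on both $g$ and $a$ in the symbol $g(a)$, with $g(*)=1$. This is a case of Carlsson's construction \cite{Carlsson}. The classifying space of a free product is the wedge of the classifying spaces (see \cite{KT}). Applying this in each degree and realizing gives
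\begin{equation}\label{smash}
\Wbar(Y\otimes G)\simeq|Y|\wedge\Wbar G.
\end{equation}
If $G$ is braided, then so is $Y\otimes G$, with $\beta$ sending $g(a)$ to $(\beta g)(\bar\beta a)$. Here $(\bar\beta a)_{\bar\beta(j)}=a_j$.

\begin{prop}\label{model}
The braided simplicial group $G=Y\otimes\Gamma$ satisfies $\Wbar G\simeq S^k$ and $G_n/\calB_n=G(n,k)$.
\end{prop}

\begin{proof}
The first statement follows from \eqref{smash}, which also shows that $Y\otimes F$ is contractible. The words in $(\calR_2)$ are the cycles of $(Y\otimes F)_n$, so they are also its boundaries. An epimorphism of simplicial groups is onto on Moore chains, and hence on boundaries. Thus $Y\otimes F\to G$ maps $(\calR_2)$ onto $\calB_n$. Its kernel in degree $n$ is normally generated by $(\calR_1)$.
\end{proof}

\subsection{Fixed sets}
In this subsection $G=Y\otimes\Gamma$ and $n\geq4$.

\begin{proof}[Proof of Theorem~\ref{main}]
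1) The subgroup $\calZ_n/\calB_n=\pi_n(S^k)$ is central by Lemma~\ref{basic}(3). If $g$ is central modulo $\calB_n$, then $d_ig$ is central in $G_{n-1}$, because $d_i$ is onto. This free group is trivial or nonabelian, so $d_ig=1$ for all $i$.

2) Pure braids preserve each free factor $\Gamma_{n-1}(a)$ of $G_{n-1}$. By uniqueness of normal forms, an element is fixed only if all its syllables are fixed. So Theorem~\ref{criterion} applies to every ample $H$.

3) We may assume that $H\leq K_n$. Choose $i$ and $1\neq u\in\Gamma_{n-1}$ such that $\partial_iH$ fixes $u$. The elements $u(a)$, for $a\in Y_{n-1}$, generate a free group $\Phi$ that is fixed pointwise by $\partial_iH$. It is nonabelian because $3\leq k\leq n$. For the same reason, for each $j$ there is an $a\in Y_{n-1}$ in which the value $a_j$ occurs only once, and then $d_j(u(a))=1$. Thus each $\Phi\cap\Ker d_j$ is a nontrivial normal subgroup of $\Phi$.

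In a nonabelian free group, a finite intersection of nontrivial normal subgroups is nontrivial and nonabelian. So $\Phi\cap\calZ_{n-1}$ is a nonabelian free group. Its commutator subgroup lies in $\calB_{n-1}$, since $\calZ_{n-1}/\calB_{n-1}$ is abelian. Hence there are $b_1,b_2\in\Phi\cap\calB_{n-1}$ that freely generate a subgroup of rank two.

By Lemma~\ref{basic}(1), choose $y_1,y_2\in G_n$ with $d_iy_r=b_r$ and all other faces trivial. The map $d_i$ is injective on $\la y_1,y_2\ra$ and kills $\calB_n$, so $\la y_1,y_2\ra$ embeds in $G(n,k)$. For $h\in H$, the elements $h(y_r)$ and $y_r$ have the same faces. They therefore differ in $G(n,k)$ by a central element. It follows that $H$ fixes the commutator subgroup of $\la y_1,y_2\ra$, which is free of infinite rank.
\end{proof}

\noindent{\bf Note:} The simplex and its boundary may be replaced by any pair $A\supseteq A_0$ of finite complexes. The proofs of 1) and 2) are unchanged and describe $\pi_n(\Sigma^2(A/A_0))$.

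\medskip

We next treat arbitrary subgroups, including the case $k=2$. An {\it $H$-invariant family} is a tuple $(w_1,\dots,w_n)$ in $G_{n-1}$ such that
$$
d_iw_j=d_{j-1}w_i\quad(i<j),\qquad(\partial_ih)(w_i)=w_{\bar h(i)}\quad(h\in H,\ 1\leq i\leq n).
$$

\begin{prop}\label{families}
Suppose that $\pi_{n-1}(S^k)$ and $\pi_n(S^k)$ are finite, as is the case for $k=2$ and $n\geq5$. The fixed set of $H\leq B_n$ in $G(n,k)$ is central if and only if the only $H$-invariant family is $(1,\dots,1)$.
\end{prop}

\begin{proof}
The faces of a fixed element form an invariant family, which gives one implication.

Conversely, let $(w_i)$ be a nontrivial invariant family, and let $e$ and $f$ be the orders of the two homotopy groups. By the Kan condition there is a $y\in G_n$ with $d_iy=w_i$ for $i\geq2$. Then $w_1(d_1y)^{-1}$ is a cycle, so it is central modulo $\calB_{n-1}$. Therefore $w_1^e\equiv d_1(y^e)$ modulo $\calB_{n-1}$. Multiplying $y^e$ by a suitable element of $\bigcap_{i\geq2}\Ker d_i$, we obtain $g$ with $d_ig=w_i^e$ for all $i$.

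For $h\in H$, the elements $h(g)$ and $g$ have the same faces, so they differ by a cycle. Hence $g^f$ is fixed in $G(n,k)$. Its faces $w_i^{ef}$ are not all trivial, so it is not central.
\end{proof}

\section{Ample Subgroups}\label{ample}

We use the following standard facts for $m\geq3$; see \cite[Chapters 4, 8 and 9]{FM}. The group $\bar K_m=K_m/\la\Delta^2\ra$ is the pure mapping class group of the sphere with marked points $p_1,\dots,p_m,\infty$. It acts faithfully on $\Gamma_m=\pi_1(S^2\setminus\{p_1,\dots,p_m\},\infty)$.

The Birman exact sequence says that, as long as at least three marked points remain, the kernel of forgetting one marked point $p$ is the fundamental group, based at $p$, of the complement of the others. For $p=\infty$ this kernel consists of the inner automorphisms $c_w$ of $\Gamma_m$, and $c_{x_i}^{\pm1}$ is a Dehn twist about a curve separating $p_i$ and $\infty$ from the other marked points. An element of $\bar K_m$ fixes $w$ if and only if it commutes with $c_w$.

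We write $l_{st}\colon K_m\to\Z$ for the linking number of the strands $s$ and $t$.

\subsection{Normal subgroups}

\begin{lem}\label{normal}
Let $m\geq3$. A normal subgroup $N$ of $K_m$ that fixes a nontrivial element of $\Gamma_m$ lies in $\la\Delta^2\ra$.
\end{lem}

\begin{proof}
The fixed subgroup $Q$ of $N$ is invariant under $K_m$, and so it is normal in $\Gamma_m$. For $\nu\in N$, $g\in\Gamma_m$ and $w\in Q$ we have $gwg^{-1}=\nu(g)w\nu(g)^{-1}$. Thus $g^{-1}\nu(g)$ centralizes $Q$. A nontrivial normal subgroup of a nonabelian free group has trivial centralizer, so $\nu(g)=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}(1)]
Let $H$ be normal in $B_n$ and not ample, and put $H'=H\cap K_n$. By Lemma~\ref{normal}, $\partial_iH'\leq\la\Delta^2\ra$ for some $i$. By normality the same holds for every $i$. For $\beta\in H'$, write $\partial_i\beta=\Delta^{2r_i}$. Then $r_i=l_{st}(\beta)$ whenever $s,t\neq i$. Since $n\geq4$, all the $r_i$ and all the linking numbers of $\beta$ have one value $r$, and $\beta\Delta^{-2r}$ is Brunnian.

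If some $\nu\in H$ were not pure, it would move a pair $\{s,t\}$. Its commutator with a pure braid that links only the strands $s$ and $t$ would then be an element of $H'$ with unequal linking numbers. So $H=H'\leq\la\Delta^2\ra\Brun_n$. This group acts trivially on $G(n,k)$ by Lemma~\ref{basic}(4), since $\Delta^2$ is pure and acts trivially on $\Gamma_n$.

For the statement on finite index, it suffices to show that a pure braid $\phi$ fixes every $w\in\Gamma_m$ that is fixed by $\phi^r$ for some $r\geq1$. Suppose that $u=w^{-1}\phi(w)\neq1$. Then $u\in\gamma_t\setminus\gamma_{t+1}$ for some term $\gamma_t$ of the lower central series. The quotient $\gamma_t/\gamma_{t+1}$ is torsion free, and $\phi$ acts trivially on it. Hence $w^{-1}\phi^r(w)=u\,\phi(u)\cdots\phi^{r-1}(u)\equiv u^r\not\equiv1$ modulo $\gamma_{t+1}$.
\end{proof}

\subsection{Single braids}

\begin{lem}\label{chain}
For $m\geq4$, the braid $\phi=\sigma_1^{-2}\sigma_2^{-2}\cdots\sigma_{m-1}^{-2}$ fixes only $1$ in $\Gamma_m$.
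\end{lem}

\begin{proof}
We first show that $\phi$ is pseudo-Anosov. The braid $\sigma_j^2$ is the Dehn twist about the boundary $e_j$ of a neighborhood of the segment $[p_j,p_{j+1}]$. Consecutive curves $e_j$ meet twice and the others are disjoint. The complementary regions are discs with at most one marked point, and every bigon contains a marked point. So the curves are in minimal position and fill the sphere.

Twists with nonconsecutive indices commute, so the products of all the twists in the various orders are conjugate. Thus $\phi^{-1}$ is conjugate to $T'T''$, where $T'$ and $T''$ are the products of the twists with odd and even indices. Let $J$ be the matrix of intersection numbers between the odd and the even curves, and let $\mu$ be the largest eigenvalue of $J^tJ$. Thurston's construction (\cite{Th}, \cite[Theorem 14.1]{FM}) represents $T'T''$ by a matrix of trace $2-\mu$ and shows that it is pseudo-Anosov if $\mu>4$. The diagonal entry of $J^tJ$ at $e_2$ is $2^2+2^2$, so $\mu\geq8$.

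The centralizer of a pseudo-Anosov braid is $\Z^2$ \cite[Theorem 1.1]{GW}. Braids that commute modulo $\Delta^2$ commute, since a commutator has exponent sum zero. So the centralizer of $\phi$ in $\bar K_m$ is virtually cyclic. If $\phi$ fixed some $w\neq1$, we would have $\phi^r=c_w^s$ in $\bar K_m$ with $r\neq0$.

Now consider $\chi=l_{12}+l_{34}-l_{13}-l_{24}$. It vanishes on $\Delta^2$ and on any twist about a curve enclosing all but one of the $p_i$. So it is defined on $\bar K_m$ and vanishes on all inner automorphisms. But $\chi(\phi^r)=-2r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}(2)]
Put $\delta=\sigma_1\cdots\sigma_{n-1}$, so that $\alpha_n=\sigma_1^{-2}\delta$. We have $\delta^n=\Delta^2$, and $\delta\sigma_j\delta^{-1}=\sigma_{j+1}$ for $j\leq n-2$. Therefore
$$
\alpha_n^n=\sigma_1^{-2}\cdots\sigma_{n-1}^{-2}\,(\delta\sigma_{n-1}^{-2}\delta^{-1})\,\Delta^2.
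$$
The bracketed factor is a full twist of the strands $n$ and $1$, so
\begin{equation}\label{deleted}
\partial_n(\alpha_n^n)=\sigma_1^{-2}\cdots\sigma_{n-2}^{-2}\,\Delta^2.
\end{equation}
For $n\geq5$ this fixes only $1$ in $\Gamma_{n-1}$, by Lemma~\ref{chain}. Since $\alpha_n$ permutes the strands cyclically and commutes with $\alpha_n^n$, all the braids $\partial_i(\alpha_n^n)$ are conjugate. Thus $\la\alpha_n\ra$ is ample. The statement on $\alpha_n^2$ follows from part 1) and Theorem~\ref{main}(2).
\end{proof}

To obtain the exact crossing number we need a braid of the other parity.

\begin{lem}\label{other}
For $n\geq5$, the fixed set of $\alpha'=\sigma_1^{-2}\sigma_2\cdots\sigma_{n-1}$ in $G(n)$ is central.
\end{lem}

\begin{proof}
Let $g\in\Gamma_n$ be fixed modulo $\calB_n$, and put $m=n-1$. Then $d_1g$ is fixed by $\partial_1\alpha'=\sigma_1\cdots\sigma_{m-1}$. This braid acts on $\Gamma_m$ as the cyclic shift $\tau$ of the letters. We have
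$$
\Gamma_m\rtimes\la\tau\ra=\la x_1,\tau\mid\tau^m,\ (x_1\tau)^m\ra\cong\Z/m*\Z/m,
$$
and in this free product the centralizer of $\tau$ is $\la\tau\ra$. Hence $d_1g=1$.

Put $\rho=\sigma_2\cdots\sigma_{n-1}$. For $2\leq j\leq n$, the braids
$$
A_j=\rho^{j-2}\sigma_1^2\rho^{2-j}=\sigma_{j-1}\cdots\sigma_2\sigma_1^2\sigma_2^{-1}\cdots\sigma_{j-1}^{-1}
$$
are Artin's generators $A_{1,j}$. Let $u_j=A_2^{-1}\cdots A_j^{-1}$ and $v_j=A_2\cdots A_j$. Then $(\alpha')^m=u_n\rho^m$, while $\Delta^2=(\sigma_1^2\rho)^m=v_n\rho^m$. It follows that for every $i\geq2$,
$$
\partial_i((\alpha')^m)=u_mv_m^{-1}\Delta^2.
$$

Let $U\leq\bar K_m$ be the kernel of forgetting $p_1$. It is free on $A_2,\dots,A_m$, and $v_m$ is the loop around $\infty$. Since $m-1\geq3$, the Birman exact sequence shows that the inner automorphisms lying in $U$ form the normal closure $V$ of $v_m$. The group $U/V$ is free, and the image of $u_mv_m^{-1}$ in it is nontrivial: after killing $A_5,\dots,A_m$ it becomes $A_2^{-1}A_3^{-1}A_2A_3$ in the free group on $A_2,A_3$.

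Let $w=d_ig$ with $i\geq2$. Then $d_1w=d_{i-1}d_1g=1$, so $c_w\in U$ and hence $c_w\in V$. Moreover $c_w$ commutes with $u_mv_m^{-1}$ in the free group $U$. If $w\neq1$, some nonzero power of $u_mv_m^{-1}$ is then a power of $c_w$, which is impossible in $U/V$. So all faces of $g$ are trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}(3)]
Cycles have trivial image in $\Gamma_n^{\rm ab}=\Z^n/\Z(1,\dots,1)$, as one sees by taking faces. A braid word with fewer than $n-1$ letters omits some $\sigma_j$. It then fixes $x_1\cdots x_j$, which is not a cycle and so is not central in $G(n)$. If $n$ is even, a word with $n-1$ letters acts as $-1$ on the center. This proves the lower bounds.

For $n\geq5$, the braid $\alpha_n$ has $n-1$ crossings, and it fixes exactly the center if $n$ is odd or $2\pi_n(S^3)=0$. For even $n\geq6$, the braid $\alpha'$ is even and has $n$ crossings. It fixes exactly the center by Lemmas~\ref{other} and~\ref{basic}(2).

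Finally let $n=4$, so that $\pi_4(S^3)=\Z/2$ is fixed by every braid. Suppose that $g$ is fixed by $\alpha_4$ modulo $\calB_4$. Its class in $\Gamma_4^{\rm ab}$ is invariant under a $4$-cycle, and is therefore zero. So $d_4g\in[\Gamma_3,\Gamma_3]$. On $\Gamma_3$ the braids $\sigma_1^2$ and $\sigma_2^2$ act as conjugation by $x_3$ and $x_1$. By \eqref{deleted}, $d_4g$ commutes with the primitive element $x_1x_3$, and hence $d_4g=1$. As $\alpha_4$ permutes the strands cyclically, \eqref{face} shows that all faces of $g$ are trivial.
\end{proof}

\section{Braided Models for Finite Complexes}\label{complexes}

\subsection{A symmetric model}
Let $X$ be a connected finite simplicial complex with a base vertex $v_0$. Form a finite bipartite graph $X(m)$ whose vertices are the vertices $v$ of $X$ and the sequences $a=(a_1,\dots,a_m)$ in $\hat X$. Join $v$ to $a$ when $v,a_1,\dots,a_m$ span a simplex. Put $L_m=\pi_1(X(m),v_0)$.

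Omitting and repeating entries makes $L$ a simplicial group. Permuting entries gives actions of the symmetric groups, and these make $L$ braided. Pure braids act trivially on $L$, so this action will have to be twisted.

\begin{lem}\label{graph}
The groups $L_m$ are free on finite bases that are closed under degeneracies, and $\Wbar L\simeq X$.
\end{lem}

\begin{proof}
Choose a maximal tree in $X$ and orient its edges. The edges $(a_1,a)$ for all $a$, together with the edges $(v,(u,\dots,u))$ for the tree edges $u\to v$, form a maximal tree of $X(m)$. Degeneracies send edges of this tree to edges of the tree, and other edges to other edges. This gives the bases.

Graphs are aspherical, so $\Wbar L$ is equivalent to the realization of the simplicial space $m\mapsto X(m)$. This realization is the double mapping cylinder of
$$
X^{(0)}\longleftarrow\coprod_v|\widehat{\operatorname{St}v}|\longrightarrow|\hat X|,
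$$
where $\operatorname{St}v$ is the closed star of $v$. The left map is a homotopy equivalence, so the cylinder is equivalent to $|\hat X|\simeq X$.
\end{proof}

\subsection{Twisting by longitudes}
Let $C_m$ be the direct product of $m$ copies of $\Gamma_m$. The operators $d_i$ and $s_i$ omit and repeat the $i$-th coordinate, and apply the corresponding operator of $\Gamma$ to every coordinate. Thus $C$ is the diagonal of the bisimplicial group $(p,m)\mapsto(\Gamma_m)^p$. For fixed $m$ this is the contractible simplicial set of all sequences in $\Gamma_m$, so $C$ is contractible. It is braided by $(\beta c)_{\bar\beta(j)}=\beta(c_j)$.

For $\beta\in B_m$ and each $j$, there is a unique $\lambda_j\in F_m$ in which $x_j$ has exponent sum zero and for which
$$
\beta(x_{\bar\beta^{-1}(j)})=\lambda_jx_j\lambda_j^{-1}.
$$
These are the longitudes of $\beta$. Let $\lambda(\beta)\in C_m$ be the image of $(\lambda_1,\dots,\lambda_m)$. Uniqueness gives
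$$
\lambda(\beta\gamma)=\beta(\lambda(\gamma))\,\lambda(\beta),\qquad d_{\bar\beta(i)}\lambda(\beta)=\lambda(\partial_i\beta).
$$
Consequently the free product $C*L$ is braided if $\beta$ acts on $C_m$ as above and on $g\in L_m$ by
$$
\beta(g)=\lambda(\beta)\,\bar\beta(g)\,\lambda(\beta)^{-1}.
$$
Define $G(n;X)=(C_n*L_n)/\calB_n$. It is finitely generated.

\begin{proof}[Proof of Theorem~\ref{finite}(1)]
We have $\Wbar(C*L)\simeq\Wbar C\vee\Wbar L\simeq X$. Put $m=n-1$. By Theorem~\ref{criterion}, it suffices to show that a subgroup $Q\leq K_m$ that fixes only $1$ in $\Gamma_m$ fixes only $1$ in $C_m*L_m$.

The group $Q$ acts coordinatewise on $C_m$, so it fixes only $1$ there. Suppose that it fixes an element outside $C_m$, with normal form $c_0g_1c_1\cdots g_rc_r$. Here $r\geq1$, $1\neq g_i\in L_m$, $c_i\in C_m$, and only $c_0$ and $c_r$ may be trivial. For $h\in Q$ and $\lambda=\lambda(h)$, the image of this element is
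$$
\big(h(c_0)\lambda\big)\,g_1\,\big(\lambda^{-1}h(c_1)\lambda\big)\cdots g_r\,\big(\lambda^{-1}h(c_r)\big),
$$
which is again in normal form. Hence $h(c_0)\lambda=c_0$. If $c\in\Gamma_m$ is the first coordinate of $c_0$, then
$$
h(cx_1c^{-1})=h(c)\lambda_1x_1\lambda_1^{-1}h(c)^{-1}=cx_1c^{-1}.
$$
So $Q$ fixes the nontrivial element $cx_1c^{-1}$ of $\Gamma_m$, a contradiction.
\end{proof}

\subsection{A polycyclic model}
Assume now that $X$ is simply connected. Curtis's theorem \cite{Curtis1} states that, for a connected simplicial group $L$ with free bases closed under degeneracies, $L\to L/\gamma_rL$ is an isomorphism on $\pi_i$ for $i<\log_2r$. Its use to obtain finitely presented groups is an idea of \cite{MW2}. Put $r=2^n$ and $N=L/\gamma_rL$. Then $\pi_i(\Wbar N)=\pi_i(X)$ for $i\leq n$.

Let $\zeta=e^{\pi\sqrt{-1}/3}$ and $R=\Z[\zeta]$. Put $M_m=R[L_m]/I^r$, where $I$ is the augmentation ideal. By Magnus's theorem \cite{MKS}, $M_m$ is a free $R$-module of finite rank and $N_m$ embeds in its group of units. Let $D_m$ be the group of maps
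$$
M_m\to M_m,\qquad u\mapsto\epsilon u+v\qquad(\epsilon\in\la\zeta\ra,\ v\in M_m).
$$
An element $g\in N_m$ acts on $D_m$ by $v\mapsto gv$. Let $T_m$ be the set of three-element subsets of $\{1,\dots,m\}$, and put
$$
P_m=(D_m)^{T_m}\rtimes N_m.
$$
This group is polycyclic.

For any group $D$, the groups $D^{T_p}$ form a simplicial group. A monotone map $f$ acts by $(f^*w)_T=w_{f(T)}$ if $f(T)$ has three elements, and by $(f^*w)_T=1$ otherwise. A Moore chain is supported on the triples that contain $\{2,\dots,p\}$. So the Moore complex consists of two copies of $D$, at $p=4$ and $p=3$, joined by the identity, and this simplicial group is contractible. Taking the diagonal as before, we see that $P$ is a simplicial group and that $P\to N$ has contractible kernel.

Since $\zeta^2+1=\zeta$, the maps
$$
\theta(\sigma_1)\colon u\mapsto\zeta u,\qquad\theta(\sigma_2)\colon u\mapsto\zeta u+1
$$
satisfy the braid relation. They define a homomorphism $\theta\colon B_3\to D_m$, an affine form of the Burau representation. For $\beta\in B_m$ and $T\in T_m$, let $\beta|_T\in B_3$ consist of the strands that start in $T$. Let $\kappa(\beta)\in(D_m)^{T_m}$ have coordinate $\theta(\beta|_T)$ at $\bar\beta(T)$.

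The symmetric group acts on $P_m$ through its actions on $T_m$ and $L_m$, and it fixes the subgroup $\theta(B_3)$ of $D_m$ pointwise. Hence
$$
\kappa(\beta\gamma)=\kappa(\beta)\,\bar\beta(\kappa(\gamma)),\qquad d_{\bar\beta(i)}\kappa(\beta)=\kappa(\partial_i\beta).
$$
So the formula $\beta(x)=\kappa(\beta)\bar\beta(x)\kappa(\beta)^{-1}$ makes $P$ braided. Define $P(n;X)=P_n/\calB_n$.

\begin{proof}[Proof of Theorem~\ref{finite}(2)]
We claim that $K_m$ fixes only $1$ in $P_m$ when $m\geq3$. Let $x$ be a fixed element, with image $g$ in $N_m$ and coordinate $u\mapsto\epsilon u+v$ at a triple $T$. Then $x$ commutes with $\kappa(K_m)$, and the map $K_m\to K_3$, $\beta\mapsto\beta|_T$, is onto. So the map $u\mapsto\epsilon gu+v$ of $M_m$ commutes with $\theta(\sigma_1^2)$ and $\theta(\sigma_2^2)$.

These two maps have the unique fixed points $0$ and $\zeta$, respectively, so $u\mapsto\epsilon gu+v$ fixes both points. This gives $v=0$ and $\epsilon g=1$ in $M_m$. Applying the augmentation gives $\epsilon=1$, and then $g=1$. As $T$ was arbitrary, $x=1$.

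We have $\pi_n(\Wbar P)=\pi_n(X)$, so Theorem~\ref{criterion} gives the fixed sets of $K_n$ and $B_n$. Pure braids act on $P(n;X)$ by inner automorphisms, so the center lies in the fixed set of $K_n$. The opposite inclusion is Lemma~\ref{basic}(3), since $\Wbar P$ is simply connected.
\end{proof}

\end{document}
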